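\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Irrationality of Brill--Noether loci}
\author{Claude}
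\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the growth of the covering gonality and the degree of irrationality of the Brill--Noether loci $W^r_d(C)$ of a very general curve of genus $g$. If $m=\min(r+1,g-d+r)\geq2$ and the dimension is positive and $o(g/\log g)$, both invariants are $m^{(1+o(1))g}$. In every dimension we also show that a subvariety through a very general point has class at least the Castelnuovo number times the minimal class.
\end{abstract}

\section{Introduction}
The varieties of special divisors on a curve are a classical source of examples. Let $C$ be a very general complex curve of genus $g$, and put
$$a:=r+1,\qquad b:=g-d+r,\qquad \rho:=g-ab .$$
For $a,b\geq1$ and $\rho\geq0$ the locus $W^r_d(C)\subset\Pic^d(C)$ has dimension $\rho$ and class $N(a,b)\,\theta^{ab}/(ab)!$, where
\begin{equation}\label{EqN}
N(a,b):=(ab)!\prod_{i=0}^{a-1}\frac{i!}{(b+i)!}
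\end{equation}
is the Castelnuovo number (cf. \cite{ACGH}).

In this paper we ask how far these varieties are from being rational. We use two of the measures studied by F.~Bastianelli, P.~De Poi, L.~Ein, R.~Lazarsfeld and B.~Ullery \cite{BDELU}. The \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$. The \emph{covering gonality} $\cg(X)\leq\irr(X)$ is the least gonality of a curve through a general point of $X$.

If $a=1$ or $b=1$, then $W^r_d(C)$ is birational to a symmetric product and is covered by copies of $C$. Symmetric products were investigated by Bastianelli \cite{Ba}. For $\rho=1$ the genus of $W^r_d(C)$ is known \cite{EH87,CLPT}, and A.~Castorena, A.~L\'opez Mart\'{\i}n and M.~Teixidor i Bigas \cite{CLT} computed its gonality for $g=5$. We know of no published result on the growth of either invariant when $a,b\geq2$.

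The closest work in method is that of N.~Chen, B.~Church and J.~Zhao \cite{CCZ} on complete intersections. They bound the degrees of curves by breaking them in a degeneration, and then separate points by the technique of U.~Angehrn and Y.-T.~Siu \cite{AS}. We follow these two steps. However, the second step needs an adjoint bundle $K+L$ with $L$ ample, and on $W^r_d(C)$ only $K$ is available. We find $L$ in the double locus of a degeneration.

The paper is arranged as follows.

In section \ref{SectionDef} we recall linear series with ramification and describe two degenerations.

In section \ref{SectionDegree} we use the first one to show that a subvariety through a very general point of $W^r_d(C)$ has class at least $N(a,b)$ times the minimal class. This holds for all $\rho\geq1$, and equality occurs for $\rho=1$.

In section \ref{SectionGonality} we specialise correspondences with null trace in the second degeneration. This gives a recursion in $b$, which leads to the main result:
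\begin{main}
Let $C$ be very general and $a,b,\rho\geq1$. For every integer $1\leq c\leq b$,
$$\frac{N(a,c)^{\lfloor b/c\rfloor-1}}{(2g^2\rho^2)^{\rho}}\ \leq\ \cg(W^r_d(C))\ \leq\ \irr(W^r_d(C))\ \leq\ (3g)^\rho N(a,b).$$
If $a,b\geq2$ and $g\to\infty$ with $\rho=o(g/\log g)$, then both invariants are equal to $\min(a,b)^{(1+o(1))g}$.
\end{main}
The rank may vary with $g$. For example the growth is $2^{(1+o(1))g}$ for pencils and $g^{(1/2+o(1))g}$ for $d=g-1$. For larger $\rho$ the lower bound can be trivial, and we do not determine the growth there. The genus bound of Corollary \ref{CorGenus} has no such restriction.

\section{Definitions and first properties}\label{SectionDef}
We work over $\CC$, and subvarieties are irreducible. A pointed curve is \emph{very general} if its moduli point lies in no proper closed subset defined over $\overline\QQ$. Any two such curves are conjugate under an automorphism of $\CC$. The geometric generic fibre of a family with a very general member is also isomorphic to such a curve, after an identification of the ground fields. All invariants used below are algebraic, so they take the same value on all these curves.

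Fix $a=r+1$ and a very general pointed curve $(C,p)$ of genus $g$. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_a\geq0)$ be a partition. The number $f^\lambda$ of its standard Young tableaux satisfies
\begin{equation}\label{EqBranch}
f^\emptyset=1,\qquad f^\lambda=\sum_{\square}f^{\lambda-\square},
\end{equation}
where $\square$ runs over the removable corners of $\lambda$.
\begin{definition}
$G^\lambda(C,p)$ is the scheme of linear series of rank $r$ and degree $g+r$ whose vanishing orders at $p$, in decreasing order, are at least
$$u_i:=a-i+\lambda_i,\qquad 1\leq i\leq a.$$
We write $u$ for its map to the Jacobian $J$, and $\theta$ for the theta class and its pull-backs.
\end{definition}
For the rectangle $\lambda=(b^a)$ the condition is a base point of order $b$. So $G^\lambda(C,p)$ is the usual smooth variety $G^r_d(C)$, which is birational to $W^r_d(C)$, and $f^\lambda=N(a,b)$.
\begin{theorem}\label{ThmPetri}
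The scheme $G^\lambda(C,p)$ is non-empty if and only if $|\lambda|\leq g$. It then has pure dimension $g-|\lambda|$, is normal with rational singularities, and is irreducible if $|\lambda|<g$.
\end{theorem}
\begin{proof}
Non-emptiness and dimension are in \cite{EH87}, and irreducibility follows from \cite{COP,Os}. By \cite{COP} the open subscheme with vanishing orders exactly $u_i$ is smooth. Taking jets at $p$ maps $G^\emptyset(C,p)$ locally to a Grassmannian, and this map is therefore transversal to every Schubert cell. Hence $G^\lambda(C,p)$ has the singularities of a Schubert variety, up to smooth morphisms. These are normal and rational.
\end{proof}
Every algebraic class of dimension $m$ on $J$ is an integral multiple of the minimal class $\gamma_m:=\theta^{g-m}/(g-m)!$, see \cite[\S17.5]{BL}. For a subvariety $V\subset G^\lambda(C,p)$ of dimension $m$ we define $e(V)$ by
$$u_*[V]=e(V)\gamma_m,\qquad\text{so that}\qquad \theta^m\cdot V=e(V)\frac{g!}{(g-m)!}.$$
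We call a subvariety of $X$ \emph{moving} if it belongs to an irreducible family of subvarieties which dominates $X$. The other subvarieties lie in a countable union of proper closed subsets.

Let $\sL$ be the Poincar\'e bundle normalised at $p$, let $\sS$ be the tautological bundle of rank $a$ on $G^r_d(C)$, and put $h:=c_1(\sS^\vee)$.
\begin{lemma}\label{LemmaNef}
The class $h$ is ample and $h-\theta/(2g^2)$ is nef. The divisor of series ramified at $p$ has class $h$, and the canonical class is numerically $a\theta+(b-a)h$.
\end{lemma}
\begin{proof}
$G^r_d(C)$ lies in the Grassmann bundle of a Picard bundle, whose dual is ample \cite[VII.2]{ACGH}. The class $h$ is the Pl\"ucker class, so it is ample.

By the Cauchy--Schwarz inequality for a flat metric on $J$, the pull-back of $\theta$ to $C^d$ is at most $d$ times the sum of its pull-backs from the factors. Each of these has degree $g$ on its factor. So $dg\,\xi-\theta$ is nef on $\Sym^dC$, where $\xi$ is the class of divisors containing $p$. The bundle of lines in $\sS$ maps to $\Sym^dC$, and $\xi$ pulls back to $\sO(1)$. Hence $\sS^\vee\langle-\theta/(dg)\rangle$ is nef, and so is its determinant $h-a\theta/(dg)$. Now use $d\leq2g$.

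The ramification divisor is defined by the determinant of $\sS\to\sL|_{ap}$, and the target has trivial determinant. Finally, the complex $R\Gamma(\sL)$ has rank $a-b$ and first Chern class $-\theta$. In $K$-theory the tangent bundle is $T_J+\sS^\vee\otimes(R\Gamma(\sL)-\sS)$, which gives the canonical class.
\end{proof}

\subsection{Two degenerations}
Let $X_0=C_1\cup_zC_2$ and $p\in C_2$, with $(C_1,z)$ and $(C_2,z,p)$ very general. Choose a regular smoothing of $(X_0,p)$ over a smooth affine pointed curve $(B,0)$ which has a very general member. We replace $B$ by an \'etale neighbourhood of $0$ when necessary, and let $\tau$ be a parameter at $0$.

Fix a rank $r$, a degree $d$ and a ramification condition at $p$, possibly empty. A \emph{limit linear series} \cite{EH86} is a pair of series of rank $r$ and degree $d$ on $C_1$ and $C_2$, the second satisfying the condition at $p$, whose increasing vanishing sequences at $z$ satisfy
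\begin{equation}\label{EqLimit}
v^1_k+v^2_{r-k}\geq d,\qquad 0\leq k\leq r .
\end{equation}
\begin{theorem}\label{ThmFamily}
There is a flat projective family $\sG\to B$, mapping to the relative Jacobian, whose fibres away from $0$ are the varieties of linear series with the given ramification. Its special fibre $G_0$ is the space of limit linear series with its reduced structure.
\end{theorem}
\begin{proof}
This is due to J.~Murray and B.~Osserman \cite[\S3]{MO}; see \cite{CLPT} for its use with ramification. The hypotheses are that the space of limit series has the expected dimension and is reduced, and that equality holds in (\ref{EqLimit}) on a dense subset. They are satisfied by \cite{EH86,COP}, as each component is general and has at most two special points.
\end{proof}
We use two cases, in both of which the fibres have dimension $\rho\geq1$. Each provides an irreducible curve $Q$, a finite set $F$ of smooth points of $Q$, and varieties $Y_t$, $t\in F$, of dimension $\rho$ which contain a common divisor $D$.

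\emph{(E) An elliptic tail.} The general fibre is $G^\lambda$ with $0<|\lambda|<g$, so $d=g+r$. The curve $C_2=E$ has genus one, and $p-z$ is not torsion. Let
$$D:=G^\lambda(C_1,z)\subset G^{\lambda-\square}(C_1,z).$$
We give these series degree $d$ by adding $z$ as a base point. Every $M\in\Pic^d(E)$ has a section $s_i$, unique up to a scalar, which vanishes on $u_ip+(d-1-u_i)z$. Let $Q$ be the closure of the set of series $(M,\langle s_1,\dots,s_a\rangle)$ for which the $s_i$ are independent. It is birational to $\Pic^d(E)$.

Suppose row $i$ ends in a corner $\square$, and take $M=\sO(u_ip+(d-u_i)z)$. No $u_k$ equals $u_i-1$. So the $s_k$ have exactly the prescribed orders at $p$ and $z$, except that $s_i$ has order $d-u_i$ at $z$. In particular they are independent and define a smooth point $t\in Q$. Let $F$ be the set of these points, and put $Y_t:=G^{\lambda-\square}(C_1,z)$.

\emph{(R) A rigid tail.} The general fibre is $G^r_d$ with $a\geq2$ and $b=b_1+b_2$, where $b_1,b_2\geq1$. The components have genera $g_1=ab_1+\rho$ and $g_2=ab_2$. Put $d_i:=g_i+r-b_i$, so that $d=d_1+d_2-r$. We regard series of degree $d_i$ on $C_i$ as series of degree $d$ by adding $(d-d_i)z$. Let
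$$Y_t=Y:=G^r_{d_1}(C_1),\qquad F:=G^r_{d_2}(C_2),$$
and let $D\subset Y$ be the divisor of series ramified at $z$. The set $F$ consists of $N(a,b_2)$ series, none of them ramified at $z$. With $\delta:=d-d_2\geq1$, let $Q\supset F$ be the space of series of degree $d$ on $C_2$ with vanishing sequence at least $(\delta-1,\delta+1,\dots,\delta+r)$. It is isomorphic to $G^{(b_2^a)-\square}(C_2,z)$, so it is a smooth irreducible curve by Theorem \ref{ThmPetri}.
\begin{lemma}\label{LemmaLocal}
In both cases $G_0$ contains $D\times Q$ and all $Y_t\times\{t\}$. At a general point of each component of $D\times\{t\}$, the family $\sG$ is analytically the product of a smooth germ with $xy=\tau^\ell$ for some $\ell\geq1$. The two branches of $G_0$ there are $Y_t\times\{t\}$ and $D\times Q$.
\end{lemma}
\begin{proof}
The inclusions follow from (\ref{EqLimit}). At a general point $(w,t)$ one of the sums in (\ref{EqLimit}) equals $d+1$ and the others equal $d$. At nearby points vanishing orders can only drop. So at most one of the two terms of the exceptional sum drops, and by one.

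If the term on $C_1$ does not drop, the point lies in $D\times Q$. If the term on $C_2$ does not drop, it lies in $Y_t\times\{t\}$. In case (E) we use here that a series with the required vanishing at $p$ and $z$ contains every $s_k$, for dimension reasons.

As $Y_t$ is normal, $Y_t$ and $D$ are smooth at $w$. Since $G_0$ is reduced, it is locally $\{xy=0\}\times D$. By flatness $\sG$ has an equation $xy=\varphi$, where $\varphi$ is a function on $D\times B$ vanishing for $\tau=0$. The other fibres are normal, so $\varphi\neq0$. At a general point of $D$ it is thus a unit times a power of $\tau$.
\end{proof}

\section{The degree}\label{SectionDegree}
In this section we bound the classes of moving subvarieties. As in \cite{CCZ}, the point is that a limit of curves cannot end at a general point of the double locus.
\begin{lemma}\label{LemmaDivisor}
Let $D$ be a divisor in a variety $Y$ and let $w$ be a very general point of a component of $D$. A subvariety of positive dimension through $w$ is either moving in $Y$, or lies in that component and is moving there.
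\end{lemma}
\begin{proof}
The subvarieties which are not moving in $Y$ lie in countably many proper irreducible closed subsets. The only one of these which can contain $w$ is the component of $D$ itself. Inside that component, every subvariety through $w$ is moving.
\end{proof}
\begin{theorem}\label{ThmDegree}
Let $V\subset G^\lambda(C,p)$ be a moving subvariety of dimension $m\geq1$. Then $e(V)\geq f^\lambda$.
\end{theorem}
\begin{proof}
If $\lambda=\emptyset$, then $u$ is birational and $e(V)\geq1$. Otherwise $0<|\lambda|<g$, and we use degeneration (E) and induction on $g$. Put $e:=e(V)$.

The geometric generic fibre of $\sG$ has a dominating family of $m$-dimensional subvarieties with the same value $e$. The cycles in its closure in the relative Chow variety cover $\sG$. Take a very general point $(w,q)$ of $D\times Q$ and a cycle through it. Choose a curve in the closure of the family which joins this cycle to a general member. After a base change we obtain an irreducible $\sV\subset\sG$ of dimension $m+1$ whose special fibre is an effective cycle $V_0$ through $(w,q)$. If $J_1$ is the Jacobian of $C_1$, then on $J_1\times E$
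\begin{equation}\label{EqClass}
u_*[V_0]=e\,\bigl(\gamma_m\times[\mathrm{pt}]+\gamma_{m-1}\times[E]\bigr).
\end{equation}
Let $V_1\subset D\times Q$ be a component of $V_0$ through $(w,q)$, and let $V'\ni w$ be its image in $D=G^\lambda(C_1,z)$. We distinguish three cases.
\begin{itemize}
\item[(1)] Let $\dim V'=m$. Projecting (\ref{EqClass}) to $J_1$ gives $e\geq e(V')$, and $e(V')\geq f^\lambda$ by induction.
\item[(2)] Let $V_1=V'\times Q$ and $m\geq2$. Intersecting (\ref{EqClass}) with a general $J_1\times\{\mathrm{pt}\}$ gives again $e\geq e(V')\geq f^\lambda$.
\item[(3)] Let $m=1$ and $V_1=\{w\}\times Q$. Then the surface $\sV$ passes through $(w,t)$ for every $t\in F$. By Lemma \ref{LemmaLocal} the set $Y_t\times\{t\}$ is near this point the zero set of one function on $\sG$. This function vanishes on a curve in $\sV$. Hence $V_0$ has a component $Z_t\times\{t\}$ with $w\in Z_t\subset Y_t$.

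Let $\square$ be the corner belonging to $t$. By Lemma \ref{LemmaDivisor} the curve $Z_t$ is moving in $G^{\lambda-\square}(C_1,z)$ or in $G^\lambda(C_1,z)$. As $f^\lambda\geq f^{\lambda-\square}$, induction gives $e(Z_t)\geq f^{\lambda-\square}$ in either case. These components are distinct for distinct $t$. Projecting to $J_1$ and using (\ref{EqBranch}) we get $e\geq\sum_\square f^{\lambda-\square}=f^\lambda$.
\end{itemize}
\end{proof}
For rectangles this has a first consequence for curves.
\begin{corollary}\label{CorGenus}
Let $a,b,\rho\geq1$. A curve through a very general point of $W^r_d(C)$ has $\theta$-degree at least $gN(a,b)$ and geometric genus at least
$$1+\tfrac12\min(a,b)\,g\,N(a,b).$$
\end{corollary}
\begin{proof}
By Serre duality we may assume $a\leq b$. The curve lifts to a moving curve $Z\subset G^r_d(C)$, so $\theta\cdot Z\geq gN(a,b)$. Its normal sheaf is generically generated by global sections. Therefore $2g(Z)-2\geq K\cdot Z$, and $K\cdot Z\geq a\,\theta\cdot Z$ by Lemma \ref{LemmaNef}.
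\end{proof}

\subsection{Separation of points}
The next lemma is the theorem of Angehrn and Siu \cite{AS} in a form with many points. We need the hypothesis to be linear in the number of points, so we include the argument, following \cite[\S10.4]{La}. We write $\Nklt(\Delta)$ for the locus where $(Y,\Delta)$ is not klt.
\begin{lemma}\label{LemmaAS}
Let $Y$ be smooth and projective of dimension $n$, let $L$ be an ample line bundle, and let $S\subset Y$ be a set of at most $k$ points. Suppose that
$$L^m\cdot V>k\,n^{2m}$$
for every subvariety $V$ of dimension $m\geq1$ which meets $S$. Then sections of $K_Y+L$ take arbitrary values on $S$.
\end{lemma}
\begin{proof}
By induction on $|S|$ it is enough to find a section which is non-zero at exactly one point of $S$. By Nadel vanishing it suffices to find an effective $\Delta\sim_\QQ cL$ with $c<1$, such that $S\subset\Nklt(\Delta)$ and some point of $S$ is isolated in $\Nklt(\Delta)$.

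Call $\Delta$ \emph{admissible} if $S\subset\Nklt(\Delta)$ and the set $S'\subset S$ of points where $\Delta$ is log canonical is not empty. Let $m(\Delta)$ be the least local dimension of $\Nklt(\Delta)$ at a point of $S'$. Since $L^n>kn^{2n}$, there is a divisor with $c<n/n^2$ and multiplicity at least $n$ along $S$. Scaling it down if necessary, we get an admissible $\Delta$ with $m(\Delta)<n$. We show that $m:=m(\Delta)>0$ can be lowered while increasing $c$ by less than $m/n^2$. This proves the lemma, as $\sum_{m=1}^nm/n^2\leq1$.

Choose a point of $S'$ with local dimension $m$, and let $Z$ be the union of the components of $\Nklt(\Delta)$ through it. Add a very small multiple of a divisor which contains the other components, but no point of $S$ outside them. This removes from $S'$ the points on those components and changes nothing near the remaining points. So we may assume that $\Nklt(\Delta)=Z$ near $S'$. Each point of $S'$ lies on an $m$-dimensional component of $Z$.

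Choose a rational $0<c'<m/n^2$ with $(c'L)^m\cdot V>km^m$ for all such components $V$. Over a smooth pointed curve $(T,0)$, move each $y=y(0)\in S'$ in one of these components, so that $y(s)$ is a general point of it for $s\neq0$. Let $q$ be large and divisible. The sections of $qc'L|_Z$ which vanish on all components except $V$ form a space of dimension
$$\frac{q^m(c'L)^m\cdot V}{m!}+O(q^{m-1}).$$
Vanishing to order greater than $qm$ at the points $y(s)\in V$ imposes at most $k(qm)^m/m!+O(q^{m-1})$ conditions. Hence there is a family of such sections which is regular and non-zero at $s=0$.

Add these families, together with a non-zero section supported on each component of smaller dimension. Lift the sum to $Y$ and add a general section of the globally generated sheaf $\mathcal I_Z(qc'L)$. Let $A(s)$ be $1/q$ times the resulting divisor. Then $A(0)$ contains no component of $Z$, and by Bertini's theorem $\Delta+A(0)$ is klt outside $Z$ near $S'$.

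For $s\neq0$ the restriction of $A(s)$ to $Z$ has multiplicity greater than $m$ at $y(s)$. By \cite[Proposition 10.4.10]{La} the divisor $(1-\varepsilon)\Delta+A(s)$ is not klt at $y(s)$ for small $\varepsilon>0$. For fixed $\varepsilon$ this condition is closed in $s$ \cite[\S9.5.D]{La}. As $T$ is uncountable, one $\varepsilon$ works for all $s$, including $s=0$. We take it so small that $(1-\varepsilon)\Delta$ is not log canonical at the points of $S\setminus S'$.

Let $c''\leq1$ be minimal such that $(1-\varepsilon)\Delta+c''A(0)$ is non-klt at all points of $S'$. This divisor is admissible. Near $S'$ its non-klt locus lies in $Z\cap A(0)$, which has dimension less than $m$.
\end{proof}
From now on we put $\Lambda:=(2g^2\rho^2)^\rho$.
\begin{proposition}\label{PropSeparate}
In degeneration (R) let $S$ be a set of fewer than $N(a,b_1)/\Lambda$ points, each very general in $Y$ or in a component of $D$. Then sections of $K_Y+D$ take arbitrary values on $S$.
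\end{proposition}
Here each point only has to avoid a fixed countable union of proper closed subsets. No condition is imposed on the relative position of the points.
\begin{proof}
We have $Y=G^\mu(C_1,z)$ with $\mu=(b_1^a)$, and $D=G^{\mu'}(C_1,z)$, where $\mu'$ has one more box in the first row. Moreover $f^{\mu'}\geq f^\mu=N(a,b_1)$. By Lemma \ref{LemmaDivisor} and Theorem \ref{ThmDegree}, every subvariety $V$ of dimension $m\geq1$ meeting $S$ has $e(V)\geq N(a,b_1)$. By Lemma \ref{LemmaNef} the divisor $D$ is ample and
$$D^m\cdot V\geq\frac{\theta^m\cdot V}{(2g^2)^m}\geq\frac{N(a,b_1)}{(2g^2)^m}>|S|\,\rho^{2m}.$$
Now apply Lemma \ref{LemmaAS}.
\end{proof}

\section{The gonality}\label{SectionGonality}
We now turn to the covering gonality. The invariant which survives specialisation comes from the correspondences with null trace of A.~Lopez and G.~Pirola \cite{LP}.
\begin{definition}
Let $X$ be a smooth projective variety. Then $\nu(X)$ is the least $k\geq1$ for which there are a variety $Z$ of the same dimension and dominant rational maps $p_1,\dots,p_k\colon Z\dashrightarrow X$, not necessarily distinct, with
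$$\sum_{i=1}^kp_i^*\omega=0\qquad\text{for all }\omega\in H^0(X,K_X).$$
\end{definition}
\begin{lemma}\label{LemmaTrace}
$\nu(X)\leq\cg(X)$.
\end{lemma}
\begin{proof}
Let $k=\cg(X)$. There is a family of curves $\mathcal C\to T$ with a generically finite dominant map to $X$ and a rational map of degree $k$ to $T\times\PP^1$. We may take $T$ smooth and projective. Let $Z$ be the Galois closure of the second map. Its $k$ maps to $\mathcal C$ give maps $p_i$ to $X$. The sum $\sum p_i^*\omega$ is the pull-back of the trace of $\omega$. This trace is a holomorphic form of top degree on $T\times\PP^1$, hence zero.
\end{proof}
Consider degeneration (R). Choose a projective resolution $\sG'\to\sG$ whose special fibre has simple normal crossing support. We take it to be an isomorphism over the generic points of $G_0$, and the minimal resolution of $xy=\tau^\ell$ over the generic points of each $D\times\{t\}$. Let $Y'_t$ be the strict transform of $Y\times\{t\}$.

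For each component $D_0$ of $D$, a chain of divisors joins $Y'_t$ to the strict transform of $D_0\times Q$. The chain may be empty. Each of its members is birational to $D_0\times\PP^1$ and meets its neighbours along $0$ and $\infty$.
\begin{lemma}\label{LemmaLift}
Let $U$ be a reduced union of components of the special fibre of $\sG'$. Every section of $\omega_U$ is the residue of a section of $\omega_{\sG'}(U)$.
\end{lemma}
\begin{proof}
The obstruction is a torsion element of the $\sO(B)$-module $H^1(\sG',\omega_{\sG'})$. This module is torsion free by \cite[Theorem 2.1]{Ko}.
\end{proof}
For $t\neq t'$ in $F$, let $U_{t,t'}$ be the union of $Y'_t$, $Y'_{t'}$, the strict transform of $D\times Q$, and the chains joining them. A \emph{stratum} is a component of an intersection of one or more components of $U_{t,t'}$. We call \emph{links} the components other than $Y'_t$ and $Y'_{t'}$, together with the double divisors along the chains, including their ends. Every link dominates a component of $D$.
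\begin{lemma}\label{LemmaGlue}
For each $\eta\in H^0(Y,K_Y+D)$ there is a section $\sigma$ of $\omega_{U_{t,t'}}$ such that
\begin{itemize}
\item[(i)] $\sigma$ equals $\eta$ on $Y'_t$,
\item[(ii)] $\sigma$ vanishes on every stratum other than $Y'_t$, $Y'_{t'}$ and the links,
\item[(iii)] on a dense open subset of each link, independent of $\eta$, the section $\sigma$ vanishes over the zeros of $\eta|_D$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha\in H^0(D,\omega_D)$ be the residue of $\eta$. Let $\beta$ be a $1$-form on $Q$ whose only poles are simple ones at $t$ and $t'$, with residues $1$ and $-1$. Take $\eta$ on $Y'_t$ and $-\eta$ on $Y'_{t'}$. Take $\pm\alpha\wedge\beta$ on $D\times Q$ and $\pm\alpha\wedge dx/x$ on the members of the chains. We choose the signs so that adjacent residues are opposite.

By Theorem \ref{ThmPetri} the Cartier divisor $D$ has rational singularities, so it is canonical. Hence the pairs
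$$(Y,D),\qquad (D\times Q,\,D\times\{t,t'\}),\qquad (D\times\PP^1,\,D\times\{0,\infty\})$$
are purely log terminal \cite[5.24, 5.50]{KM}, and their log canonical divisors are Cartier. On any birational model our forms therefore have poles only along the strict transforms of these boundaries. So they glue to a section $\sigma$, which vanishes on all other double divisors.

No three components are pairwise adjacent along the chains. Thus every deeper stratum lies in one of those other double divisors, which gives (ii). The formulas give (i) and (iii).
\end{proof}
Fix $a\geq2$ and $\rho\geq1$, and write $\nu(b)$ for $\nu(G^r_d(C))$, where $C$ is very general of genus $ab+\rho$.
\begin{proposition}\label{PropRecursion}
For $b=b_1+b_2$ with $b_1,b_2\geq1$ we have
$$\nu(b)\geq\min\bigl(N(a,b_2)\,\nu(b_1),\ N(a,b_1)/\Lambda\bigr).$$
\end{proposition}
\begin{proof}
Let $k=\nu(b)$, and apply the definition to the geometric generic fibre of (R). We get a variety $Z$ of dimension $\rho+1$ over $B$ and dominant rational $B$-maps $p_1,\dots,p_k\colon Z\dashrightarrow\sG'$ with
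\begin{equation}\label{EqTrace}
\sum_{i=1}^k p_i^*\Omega=0
\end{equation}
for every form $\Omega$ of top degree which is regular away from the special fibre. We may assume that $Z$ is smooth and proper over $B$ and that the $p_i$ are morphisms.

Fix $t\in F$ and a prime divisor $Z_1\subset Z$ with $p_1(Z_1)=Y'_t$. Let $n>0$ be the order of $\tau$ along $Z_1$. Put $\bar p_i:=p_i|_{Z_1}$ and
$$I_s:=\{i;\ p_i(Z_1)=Y'_s\},\qquad s\in F .$$
We will take residues of (\ref{EqTrace}) along $Z_1$. Let $\Omega$ be a section of $\omega_{\sG'}(U)$ with residue $\sigma$ on $U$. Near the generic point of $p_i(Z_1)$ write $\Omega=\phi\,\Omega_i$, with $\Omega_i$ a fixed local generator. The pair $(\sG',U)$ has simple normal crossings. So $p_i^*\Omega_i$ has at most a simple pole along $Z_1$, and has none unless $p_i(Z_1)$ is a stratum of $U$. We have
\begin{equation}\label{EqResidue}
\Res_{Z_1}p_i^*\Omega=(\phi\circ\bar p_i)\,\Res_{Z_1}p_i^*\Omega_i .
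\end{equation}
If $i\in I_s$ and $Y'_s\subset U$, this equals $n\,\bar p_i^*(\sigma|_{Y'_s})$, because $\tau$ is a local equation of $Y'_s$ at its generic point. There are two cases.
\begin{itemize}
\item[(1)] Suppose that no $I_s$ is empty. Take $U=Y'_s$ and lift a form $\eta\in H^0(Y,K_Y)$ by Lemma \ref{LemmaLift}. The only stratum is $Y'_s$, so (\ref{EqTrace}) gives $\sum_{i\in I_s}\bar p_i^*\eta=0$. Hence $|I_s|\geq\nu(b_1)$ for all $s\in F$. The sets $I_s$ are disjoint, and therefore $k\geq N(a,b_2)\,\nu(b_1)$.
\item[(2)] Suppose that $I_{t'}$ is empty, and assume $k<N(a,b_1)/\Lambda$. Take $U=U_{t,t'}$ and a very general point $\zeta\in Z_1$. Let $S\subset Y$ consist of the images of $\bar p_i(\zeta)$ for those $i$ for which $p_i(Z_1)$ is $Y'_t$ or a link. These are at most $k$ points. Those of the first kind are very general in $Y$, and those of the second kind are very general in a component of $D$.

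By Proposition \ref{PropSeparate} there is $\eta\in H^0(Y,K_Y+D)$ which is non-zero at $\bar p_1(\zeta)$ and vanishes on the rest of $S$. Extend it by Lemma \ref{LemmaGlue} and lift it by Lemma \ref{LemmaLift}. For $i\notin I_t$ the residue (\ref{EqResidue}) vanishes at $\zeta$, by (ii), (iii) and $I_{t'}=\emptyset$. For $i\in I_t$ it vanishes at $\zeta$ unless $\bar p_i(\zeta)=\bar p_1(\zeta)$, and as $\zeta$ is general this means $\bar p_i=\bar p_1$.

So (\ref{EqTrace}) says that a positive multiple of $\bar p_1^*\eta$ vanishes at $\zeta$. But $\bar p_1$ is \'etale at $\zeta$, a contradiction. Hence $k\geq N(a,b_1)/\Lambda$.
\end{itemize}
\end{proof}
\begin{theorem}\label{ThmBounds}
Let $C$ be very general, $a,b,\rho\geq1$ and $1\leq c\leq b$. Then
$$N(a,c)^{\lfloor b/c\rfloor-1}/\Lambda\leq\cg(W^r_d(C))\leq\irr(W^r_d(C))\leq(3g)^\rho N(a,b).$$
\end{theorem}
\begin{proof}
The class $3\theta$ is very ample, and it gives $W^r_d(C)$ the degree $3^\rho N(a,b)\,g!/(ab)!$. A general linear projection proves the upper bound.

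The lower bound is trivial for $a=1$. For $a\geq2$ it suffices by Lemma \ref{LemmaTrace} to prove it for $\nu(b)$. We use induction on $j:=\lfloor b/c\rfloor$, the case $j=1$ being trivial. For $j\geq2$ apply Proposition \ref{PropRecursion} with $b_2=c$. Placing tableaux side by side shows $N(a,b-c)\geq N(a,c)^{j-1}$. As $\Lambda$ increases with $g$, induction gives $N(a,c)\,\nu(b-c)\geq N(a,c)^{j-1}/\Lambda$. So both terms of the minimum satisfy the bound.
\end{proof}
\begin{theorem}
Let $a,b\geq2$, $\rho\geq1$ and $g\to\infty$ with $\rho=o(g/\log g)$. Then for very general $C$
$$\log\cg(W^r_d(C))\sim\log\irr(W^r_d(C))\sim g\log\min(a,b).$$
\end{theorem}
\begin{proof}
By Serre duality assume $a\leq b$. Then $ab\sim g$ and $b\to\infty$, and both $\log\Lambda$ and $\rho\log 3g$ are $o(g)$. A standard tableau is determined by the rows of its entries, so $N(a,b)\leq a^{ab}$. With Theorem \ref{ThmBounds} this gives the upper estimate.

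Fix $j\geq2$ and put $c:=\lfloor b/j\rfloor$. We claim that $\log N(a,c)\geq(1-o(1))\,ac\log a$. It is enough to check this when $a$ is constant and when $a\to\infty$. In the first case it follows from (\ref{EqN}) and Stirling's formula. In the second case we use that all hook lengths are less than $a+c$, and that $a\leq2jc$ for large $g$. The hook formula gives
$$N(a,c)\geq\left(\frac{ac}{3(a+c)}\right)^{ac}\geq\left(\frac{a}{6j+3}\right)^{ac},$$
which proves the claim. As $\lfloor b/c\rfloor\geq j$, Theorem \ref{ThmBounds} yields
$$\log\cg(W^r_d(C))\geq\left(1-\tfrac1j-o(1)\right)g\log a.$$
Since $j$ was arbitrary, the result follows.
\end{proof}

\end{document}
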